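\documentclass[reprint,aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\uvec}[1]{\hat{\mathbf{#1}}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\Hct}{H_\mathrm{ct}}
\newcommand{\Heff}{H_\mathrm{eff}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Ballistic Squeezing to Heisenberg Scaling with Uniformly Controlled Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that global pulses and nearest-neighbor Ising interactions, switched axis by axis, can squeeze $N=L^d$ spins to a Heisenberg scaling of phase sensitivity in time $L^{1+o(1)}$, in any dimension $d$. This improves on the time $L^2\log N$ of gap-protected countertwisting and matches the exponent of the Lieb-Robinson bound. The controls are translation invariant at every instant, and no ancillas, boundaries, or measurements are used. To accelerate the spreading of correlations, we replace Heisenberg exchange by an interaction carried by the ballistic gliders of a kicked Ising model. Its spin-wave spectrum is flat, which lets us cancel the leakage from the collective manifold exactly. The resulting sequence reproduces all-to-all countertwisting to any inverse-polynomial accuracy. All bounds are proved for spin-1/2 particles, without spin-wave or semiclassical approximations.
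\end{abstract}

\maketitle

Spin squeezing turns entanglement into a gain in precision that can be read out by measuring one component of the collective spin $\vec{S}$~\cite{kitagawa,wineland,pezze}. For $N$ spin-1/2 particles it is quantified by the Wineland parameter $\xi^2=N(\Delta S^\mathrm{min})^2/\abs{\avg{\vec{S}}}^2$, where $\Delta S^\mathrm{min}$ is the smallest noise perpendicular to the mean spin. Uncorrelated spins have $\xi^2\geq1$, and the best possible scaling is the Heisenberg scaling $\xi^2\propto1/N$. With all-to-all interactions, the two-axis countertwisting Hamiltonian $\Hct=(S_xS_y+S_yS_x)/N$ reaches this scaling in a time of order $\log N$~\cite{kitagawa,kajtoch}. Many sensors, however, have only local interactions and can be driven only as a whole.

For such systems, the leading strategy is gap protection, in which Heisenberg exchange penalizes departures from the permutation-symmetric (Dicke) manifold~\cite{rey,perlin,block}. Koyluoglu \textit{et al.}~\cite{koyluoglu} combined this ``spreader'' with a local countertwisting ``squeezer.'' From spin-wave theory and semiclassical simulations, they found that short-range interactions among $N=L^d$ spins give Heisenberg scaling in a time $t_H\propto L^2\log N$, and they asked whether the time can be lowered to the Lieb-Robinson limit. Subsequent work has extended gap protection to multilevel spins~\cite{bahamnia} and optimized it at fixed preparation time~\cite{duha}, with the same quadratic cost of full protection. Numerically optimized drives also perform well at accessible sizes~\cite{sun,li}, but without a proven asymptotic scaling. The light cone only requires $t\gtrsim L$~\cite{lieb,chu,quispe}, and Ref.~\cite{quispe} poses the existence of time-optimal squeezing protocols for short-range interactions as an open problem.

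Faster protocols are known when translation symmetry is broken. Individually programmed gates prepare Greenberger-Horne-Zeilinger states at the speed limit~\cite{tran}, prepare any symmetric state of a chain in linear depth~\cite{bartschi}, and yield efficient circuits for squeezed and Dicke states~\cite{yang,huang}. Global pulses can substitute for such gates by using the ends of a chain as a reference~\cite{raussendorf,fitzsimons}. Neither resource is available in a uniformly driven periodic lattice, where even the set of interactions that can be simulated is restricted~\cite{kraus}.

In this paper, we reach the light-cone exponent with translation-invariant control. We consider spins with Pauli operators $X_j,Y_j,Z_j$ on the periodic lattice $\mathbb{Z}_L^d$, evolving under
\begin{equation}\label{eq:control}
H(t)=\sum_{a=1}^d J_a(t)\sum_j Z_jZ_{j+\vec{e}_a}+\vec{h}(t)\cdot\vec{S},
\end{equation}
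where $J_a(t)\in\{0,1\}$ switches the coupling along axis $a$. A \textit{layer} is one period of Ising evolution along one axis, preceded and followed by global rotations. The Ising evolution recurs after a time $\pi/2$, up to a phase. A sequence of $D$ layers therefore needs an interaction time $t\leq\pi D/2$, and the sign of the coupling never has to be reversed. We take $L\geq5$ odd. For even $L$, the same upper bounds hold if second-neighbor Ising layers along the axes are also allowed.

Our main result is that these controls emulate any all-to-all interaction $H_A=\sum_{\mu\nu}A_{\mu\nu}S_\mu S_\nu/N$, where $A$ is a real symmetric traceless matrix with $\norm{A}\leq1$. For every real $\tau$ and every $0<\epsilon<1$, there is a sequence $U$ that satisfies, up to a fixed overall phase,
\begin{equation}\label{eq:emulate}
\norm{(U-e^{-i\tau H_A})\psi}\leq\epsilon
\end{equation}
for all normalized states $\psi$ in the Dicke manifold, and whose depth is
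\begin{equation}\label{eq:depth}
D\leq L(1+\abs{\tau})\exp\left[C_d\sqrt{\ln\frac{N(2+\abs{\tau})}{\epsilon}}\right].
\end{equation}
Here and below, $C_d$ denotes a constant that depends only on $d$. Applying this result to $\Hct$ and a spin-polarized initial state gives
\begin{equation}\label{eq:main}
\xi^2\leq\frac{200}{N}\quad\text{in time}\quad t\leq L\,e^{C_d\sqrt{\ln L}}=L^{1+o(1)}.
\end{equation}
Table~\ref{tab:times} compares Eq.~\ref{eq:main} with gap-protected countertwisting and with the lower bound. We describe the construction below and give complete proofs in the Supplemental Material.

\begin{table}[b]
\caption{\textbf{Time to reach Heisenberg scaling} of the squeezing parameter with short-range interactions.}
\label{tab:times}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $d=1$ & $d=2$ & $d=3$\\
\hline
Gap protection~\cite{koyluoglu} & $N^2\log N$ & $N\log N$ & $N^{2/3}\log N$\\
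This work & $N^{1+o(1)}$ & $N^{1/2+o(1)}$ & $N^{1/3+o(1)}$\\
Lower bound~\cite{quispe} & $N$ & $N^{1/2}$ & $N^{1/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The origin of the $L^2$ timescale shows what has to change. For any translation-invariant, SU(2)-symmetric spreader of finite range, the spin-wave energy $\omega_\vec{k}$ is a trigonometric polynomial with $\omega_\vec{0}=0$. The squeezer creates spin waves in pairs, and the detuning $\omega_\vec{k}+\omega_{-\vec{k}}$ of a pair is then $O(k^2)$, which is $O(L^{-2})$ at the longest wavelength. We therefore synthesize a spreader whose range is the whole length of the lattice, at a cost only linear in that length.

The long range comes from operators that move ballistically. Let the kick $T$ consist of controlled-$Z$ gates on all bonds along one axis, followed by a global Hadamard rotation. This single layer is the self-dual kicked Ising map, whose \textit{gliders} are well known from the theory of Clifford cellular automata~\cite{raussendorf,gutschow}. Writing $j+1$ for the next site along the axis, they are
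\begin{equation}\label{eq:gliders}
g_j^+=Z_jX_{j+1},\quad g_j^-=X_jZ_{j+1},\quad Tg_j^\pm T^\dagger=g_{j\pm1}^\pm.
\end{equation}
The key observation is that an Ising bond factorizes into two counterpropagating gliders, $Y_jY_{j+1}=g_j^+g_j^-$. A weak Ising layer applied after $m$ kicks thus acts, in the toggling frame, as the interaction $B_{2m}$, where
\begin{equation}\label{eq:Br}
B_r=\sum_j g_j^+g_{j+r}^-=\sum_j Z_jX_{j+1}X_{j+r}Z_{j+r+1}.
\end{equation}
This operator involves at most four spins per term, however large $r$ becomes. One \textit{sweep} of fewer than $3L$ layers visits every separation $r$, with freely chosen weights. The idea resembles that of S\o{}rensen and M\o{}lmer~\cite{sorensen}, who obtain collective interactions by displacing two optical lattices, but here the spins stay in place.

We convert these four-body terms into a spreader and a squeezer by averaging over global rotations $R$, as in dynamical decoupling~\cite{viola}. Let $\mathcal{T}_0$ denote the uniform average, and $\mathcal{T}_A$ the average weighted by $\vec{n}\cdot A\vec{n}$, with $\vec{n}=R\uvec{y}$. Both reduce to sums over a fixed finite set of rotations. For each axis $a$, we define
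\begin{align}
K_a&=c-\frac{5}{4L}\mathcal{T}_0\Big[\sum_{r=2}^{L-2}B_r+\frac{4}{5}B_1+\frac{L-1}{5}B_0\Big],\label{eq:K}\\
V_a&=-\frac{35}{2L}\mathcal{T}_A\Big[\sum_{r=2}^{L-2}B_r+\frac{10}{7}B_1-\frac{2L-5}{7}B_0\Big],\label{eq:V}
\end{align}
where the constant $c$ makes $K_a$ vanish on the Dicke manifold. The spreader $K_a$ has a perfectly flat spectrum for single spin waves: the energy is 0 if $k_a=0$ and 1 otherwise, independent of $L$. The squeezer $V_a$ acts on the Dicke manifold as a uniform two-body coupling along each line. To state this precisely, let $W_\vec{r}=\sum_{j,\mu,\nu}A_{\mu\nu}\sigma_j^\mu\sigma_{j+\vec{r}}^\nu$, and write $O\doteq O'$ if two operators act identically on every Dicke state. Then
\begin{equation}\label{eq:line}
V_a\doteq\frac{1}{L}\sum_{r=1}^{L-1}W_{r\vec{e}_a}.
\end{equation}
In one dimension, the right-hand side is already $4H_A$.

In higher dimensions, a sequence of depth close to $L$ contains far too few gates to couple all $N^2$ pairs one by one. We instead let the spreader distribute the correlations across lines. Acting on a Dicke state, a coupling $W_\vec{r}$ that joins two different lines along axis $b$ creates only two components: one with $k_b=0$, which has energy 0 under $K_b$, and one with $k_b\neq0$, which has energy 2. The second is removed by the three-term echo
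\begin{equation}\label{eq:filter}
\mathcal{F}_b(O)=\frac{e^{i\theta K_b}Oe^{-i\theta K_b}+e^{-i\theta K_b}Oe^{i\theta K_b}-2\cos(2\theta)\,O}{2-2\cos2\theta},
\end{equation}
where $\theta$ is a small angle independent of $L$. Each echo makes the coupling uniform along one more axis, so that
\begin{equation}\label{eq:Heff}
\Heff\equiv\frac{1}{4}\sum_{a=1}^d L^{1-a}\,\mathcal{F}_d\cdots\mathcal{F}_{a+1}(V_a)\doteq H_A.
\end{equation}
Equation~\ref{eq:Heff} is exact, for any orientation of the collective spin. Gap protection therefore no longer requires the squeezer to be weak compared with the spreader.

The only error comes from realizing these sums as pulse sequences. Although $\Heff$ has long range, its interaction strength per spin is bounded, as is that of the gliders that carry it. The error of a high-order Suzuki formula~\cite{suzuki} is consequently proportional to $N$ at every order, in the spirit of commutator bounds for Hamiltonian simulation~\cite{childs}. Taking the order to grow as $\sqrt{\ln N}$ reduces the number of sweeps to a subpolynomial function of $N$, which gives Eq.~\ref{eq:depth}.

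To obtain the squeezing, we prove that $\Hct$ produces $\Delta S_y<3.5$ and $\avg{S_z}\geq N/4$ at a time $\tau\leq\frac12\ln N$. The Heisenberg scaling of $\Hct$ is long established numerically~\cite{kitagawa,kajtoch}, and our proof serves only to make Eq.~\ref{eq:main} unconditional. Its prefactor is generous. Because $\epsilon$ can be any inverse power of $N$ at no cost in the exponent, the sequence inherits the true sensitivity of the all-to-all model, whose numerical optimum is $\xi^2\approx3.9/N$~\cite{koyluoglu}. The speedup thus costs no metrological gain. Negative $\tau$ is equally available, as required for echo readout~\cite{davis}.

The exponent in Eq.~\ref{eq:main} cannot be improved. Any $D$ nearest-neighbor layers acting on a product state give $1/\xi^2\leq(4D+1)^d$, even with site-resolved control. More generally, Ref.~\cite{quispe} shows that for time-dependent two-body couplings bounded by $r^{-\alpha}$ with $\alpha>2d+1$, a quantum Fisher information $F\propto N^2$ requires $t\gtrsim L$. Since $F\geq N/\xi^2$, and our couplings belong to this class, the optimal time for Heisenberg-scaling squeezing is $L^{1+o(1)}$ throughout that regime, with or without translation invariance.

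In one dimension, the required controls are an Ising coupling and global pulses, as in the Floquet implementation of Ref.~\cite{koyluoglu}. For $d\geq2$, we also switch the couplings axis by axis, a type of control previously considered for superexchange in optical lattices~\cite{mamaev}. The result is asymptotic: we have not optimized the constants, and they are too large for us to claim an advantage at present system sizes. The proof also assumes a filled periodic lattice, ideal pulses, and no residual long-range coupling. It therefore establishes neither the robustness to disorder reported for gap-protected countertwisting nor a speedup for two-dimensional dipolar systems.

We have shown that uniformly driven spins with local interactions can follow all-to-all squeezing dynamics with a slowdown of only $L^{1+o(1)}$. This answers the question of Ref.~\cite{koyluoglu} for short-range interactions, up to a subpolynomial factor. Two problems remain open: whether that factor can be removed, and whether uniform control of spin-1/2 particles can reach the faster limits permitted for $d<\alpha<2d+1$. A practical next step is to seek low-order versions of the glider sweep that keep the linear scaling with modest overhead.

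\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{4}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{center}
\textbf{Ballistic Squeezing to Heisenberg Scaling with Uniformly Controlled Spins:}\\
\textbf{Supplemental Material}
\end{center}

This supplement proves the statements of the main text. In Sec.~\ref{sec:sweeps}, we construct the glider sweeps and count their layers. Section~\ref{sec:average} evaluates the rotational averages that define the spreader and the squeezer, and Sec.~\ref{sec:protect} combines them to prove Eq.~\ref{eq:Heff}. In Sec.~\ref{sec:floquet}, we bound the error of the trotterized sequence, which gives Eqs.~\ref{eq:emulate} and \ref{eq:depth}. Finally, Sec.~\ref{sec:sensitivity} derives Eq.~\ref{eq:main} and the matching lower bound. Overall phases of unitaries are ignored throughout.

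\section{Glider sweeps}\label{sec:sweeps}

Fix an axis $a$, and abbreviate $j+r\vec{e}_a$ as $j+r$. The Ising operator $I=\sum_jZ_jZ_{j+1}$ satisfies $e^{-i\pi I/2}=(-i)^N\prod_jZ_jZ_{j+1}=(-i)^N$, because each spin belongs to two bonds. Hence $e^{-i\varphi I}$ is one layer for every real $\varphi$. The product of controlled-$Z$ gates,
\begin{equation}
\mathsf{C}=\exp\Big[\frac{i\pi}{4}\sum_j(1-Z_j)(1-Z_{j+1})\Big],
\end{equation}
is an Ising evolution times a global rotation. With $\mathsf{H}$ the global Hadamard rotation, both $T=\mathsf{HC}$ and $T^{-1}$ are therefore single layers.

Since $\mathsf{C}X_j\mathsf{C}=Z_{j-1}X_jZ_{j+1}$ and $\mathsf{C}Z_j\mathsf{C}=Z_j$, we have $TZ_jT^\dagger=X_j$ and $TX_jT^\dagger=X_{j-1}Z_jX_{j+1}$. It follows that
\begin{equation}
Tg_j^+T^\dagger=X_j\cdot X_jZ_{j+1}X_{j+2}=g_{j+1}^+,\qquad
Tg_j^-T^\dagger=X_{j-1}Z_jX_{j+1}\cdot X_{j+1}=g_{j-1}^-.
\end{equation}
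Thus $T^{-1}B_rT=B_{r+2}$ for every $r\in\mathbb{Z}_L$. For $2\leq r\leq L-2$, each term of $B_r$ acts on four distinct spins, while
\begin{equation}
B_0=\sum_jY_jY_{j+1},\qquad B_1=\sum_jZ_jZ_{j+2}.
\end{equation}

For odd $L$, the values $r=2m$ with $m=0,\dots,L-1$ run once through $\mathbb{Z}_L$. For arbitrary angles $\varphi_m$, the intermediate powers of $T$ telescope:
\begin{equation}\label{eq:sweep}
e^{-i\varphi_{L-1}B_{2(L-1)}}\cdots e^{-i\varphi_1B_2}e^{-i\varphi_0B_0}
=T^{-(L-1)}e^{-i\varphi_{L-1}B_0}\,T\cdots T\,e^{-i\varphi_1B_0}\,T\,e^{-i\varphi_0B_0}.
\end{equation}
This sweep uses $L+2(L-1)<3L$ layers. The product in the opposite order is the inverse of a sweep with negated angles, and has the same depth. Conjugating a sweep by a global rotation adds no layers.

For even $L$, we concatenate two sweeps with $m=0,\dots,L/2-1$, using $B_{2m}=T^{-m}B_0T^m$ and $B_{2m+1}=T^{-m}B_1T^m$. The second uses the second-neighbor layer $e^{-i\varphi B_1}$, and the total depth is again below $3L$. The parity of $L$ plays no further role.

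\section{Rotational averaging}\label{sec:average}

For $R\in\mathrm{SO}(3)$, let $\hat R$ be the global rotation that maps $(X_j,Y_j,Z_j)$ to $(\vec{v}\cdot\bsig_j,\vec{n}\cdot\bsig_j,\vec{u}\cdot\bsig_j)$ under conjugation, where $(\vec{v},\vec{n},\vec{u})=(R\uvec{x},R\uvec{y},R\uvec{z})$. With $dR$ the normalized Haar measure,
\begin{equation}
\mathcal{T}_0(O)=\int dR\;\hat RO\hat R^\dagger,\qquad
\mathcal{T}_A(O)=\int dR\;(\vec{n}\cdot A\vec{n})\,\hat RO\hat R^\dagger.
\end{equation}
For $O=B_r$, the integrands are polynomials of degree at most six in the entries of $R$. By Carath\'eodory's theorem, there is a finite set $\mathcal{G}$ of rotations, with positive weights summing to one, that reproduces the Haar average of all such polynomials. This set does not depend on $L$ or $A$. Both $K_a-c$ and $V_a$ thus have the form
\begin{equation}\label{eq:form}
\sum_{R\in\mathcal{G}}\sum_{r\in\mathbb{Z}_L}w_{R,r}\,\hat RB_r\hat R^\dagger
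\end{equation}
with real weights. Adding the coefficients in Eqs.~\ref{eq:K} and \ref{eq:V} gives $\sum\abs{w_{R,r}}\leq3/2$ for the spreader and $\sum\abs{w_{R,r}}\leq45/2$ for the squeezer.

To evaluate the averages, we use the fact that an SO(3)-invariant tensor of even rank is a linear combination of products of Kronecker deltas~\cite{weyl}. In the term of $B_r$ at position $j$, we label the sites $(j,j+1,j+r,j+r+1)$ as $(1,2,3,4)$.

\subsection{Spreader}

The relevant tensor is
\begin{equation}
\int dR\;u_\mu v_\nu v_\rho u_\lambda=\frac{1}{30}\left(4\delta_{\mu\lambda}\delta_{\nu\rho}-\delta_{\mu\nu}\delta_{\rho\lambda}-\delta_{\mu\rho}\delta_{\nu\lambda}\right).
\end{equation}
The coefficients are fixed by the three full contractions, which equal $\abs{\vec{u}}^2\abs{\vec{v}}^2=1$ and, twice, $(\vec{u}\cdot\vec{v})^2=0$. Let $p_{ij}=(1-\bsig_i\cdot\bsig_j)/2$, which is the identity minus the swap of spins $i$ and $j$. Then
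\begin{align}
\mathcal{T}_0(Z_1X_2X_3Z_4)={}&\frac{1}{15}-\frac{1}{15}\left(4p_{14}+4p_{23}-p_{12}-p_{34}-p_{13}-p_{24}\right)\nonumber\\
&+\frac{2}{15}\left(4p_{14}p_{23}-p_{12}p_{34}-p_{13}p_{24}\right).\label{eq:scalar}
\end{align}

The spreader is a sum $K_a=\sum_\ell K^{(\ell)}$ over the lines $\ell$ parallel to axis $a$. Fix one line, and let $\phi$ be any state that is symmetric under permutations of the spins on that line. Every $p_{ij}$ on the line annihilates $\phi$, so we can divide the constant $c$ equally among the lines to obtain $K^{(\ell)}\phi=0$.

Now consider the state $\sigma_i^\mu\phi$ with $i\in\ell$. Each product in the second line of Eq.~\ref{eq:scalar} consists of two commuting factors on disjoint pairs. One of the pairs does not contain $i$, so the product annihilates this state. Define $\Lambda_r=\sum_{j\in\ell}p_{j,j+r}=\Lambda_{L-r}$ and $\Lambda=\sum_{r=1}^{L-1}\Lambda_r$. After subtracting its eigenvalue on $\phi$, the part of $-15\,\mathcal{T}_0(B_r)$ on the line $\ell$ acts on $\sigma_i^\mu\phi$ as
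\begin{equation}
\begin{cases}
4\Lambda_{r+1}+4\Lambda_{r-1}-2\Lambda_r-2\Lambda_1, & 2\leq r\leq L-2,\\
10\Lambda_{r+1}, & r=0,1.
\end{cases}
\end{equation}
The second case follows from $\mathcal{T}_0(Y_iY_j)=\mathcal{T}_0(Z_iZ_j)=(1-2p_{ij})/3$. Summing the first case over $r$ gives
\begin{equation}
8(\Lambda-\Lambda_1-\Lambda_2)-2(\Lambda-2\Lambda_1)-2(L-3)\Lambda_1=6\Lambda-8\Lambda_2-(2L-2)\Lambda_1.
\end{equation}
The terms $\frac45B_1$ and $\frac{L-1}{5}B_0$ in Eq.~\ref{eq:K} cancel the last two contributions. Hence $K^{(\ell)}$ acts as $\frac{5}{4L}\cdot\frac{6}{15}\Lambda=\Lambda/(2L)$. Using $p_{ij}\sigma_i^\mu\phi=(\sigma_i^\mu-\sigma_j^\mu)\phi$, and noting that $\Lambda$ counts each pair twice, we obtain
\begin{equation}\label{eq:flat}
K^{(\ell)}\phi=0,\qquad K^{(\ell)}\sigma_i^\mu\phi=\Big(\sigma_i^\mu-\frac{1}{L}\sum_{j\in\ell}\sigma_j^\mu\Big)\phi.
\end{equation}
This is the flat spin-wave spectrum described in the main text. We will need no other information about the spectrum of $K_a$.

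\subsection{Squeezer}

Since $A$ is traceless and $\vec{u}\vec{u}^T+\vec{v}\vec{v}^T+\vec{n}\vec{n}^T$ is the identity, with $\vec{u}$ and $\vec{v}$ playing symmetric roles,
\begin{equation}\label{eq:second}
\int dR\,(\vec{n}\cdot A\vec{n})\,\vec{n}\vec{n}^T=\frac{2}{15}A,\qquad
\int dR\,(\vec{n}\cdot A\vec{n})\,\vec{u}\vec{u}^T=\int dR\,(\vec{n}\cdot A\vec{n})\,\vec{v}\vec{v}^T=-\frac{1}{15}A.
\end{equation}
The tensor $M=\int dR\,(\vec{n}\cdot A\vec{n})\,\vec{u}\otimes\vec{v}\otimes\vec{v}\otimes\vec{u}$ is an invariant tensor of rank six contracted with $A$. It is therefore a sum over the six pairs $\{i,j\}\subset\{1,2,3,4\}$, in which each term has a coefficient $m_{ij}$, a Kronecker delta on the indices $i$ and $j$, and the matrix $A$ on the other two. Contracting $M$ over one pair and using Eq.~\ref{eq:second} gives
\begin{equation}
3m_{ij}+\sum_{\text{pairs }\{k,l\}\text{ sharing one index with }\{i,j\}}m_{kl}=
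\begin{cases}
-1/15, & \{i,j\}=\{1,4\}\text{ or }\{2,3\},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
The matrix of this linear system is three times the identity plus the adjacency matrix of an octahedron, so its eigenvalues are $7$, $3$, and $1$. Its unique solution is
\begin{equation}
m_{14}=m_{23}=-\frac{5}{105},\qquad m_{12}=m_{13}=m_{24}=m_{34}=\frac{2}{105}.
\end{equation}

In the operator $\mathcal{T}_A(Z_1X_2X_3Z_4)$, each Kronecker delta produces a factor $\bsig_i\cdot\bsig_j$. This factor commutes with the operator on the other two sites, and equals one on a Dicke state. Writing $W_r=W_{r\vec{e}_a}=W_{L-r}$, we find
\begin{equation}
105\,\mathcal{T}_A(B_r)\doteq
\begin{cases}
4W_1+4W_r-5W_{r+1}-5W_{r-1}, & 2\leq r\leq L-2,\\
14W_1, & r=0,\\
-7W_2, & r=1,
\end{cases}
\end{equation}
where the last two cases follow directly from Eq.~\ref{eq:second}. With $\Sigma=\sum_{r=1}^{L-1}W_r$, the first case sums to
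\begin{equation}
4(L-3)W_1+4(\Sigma-2W_1)-10(\Sigma-W_1-W_2)=-6\Sigma+(4L-10)W_1+10W_2.
\end{equation}
The terms $\frac{10}{7}B_1$ and $-\frac{2L-5}{7}B_0$ in Eq.~\ref{eq:V} cancel the last two contributions. Hence $V_a\doteq\frac{35}{2L}\cdot\frac{6}{105}\Sigma=\Sigma/L$, which is Eq.~\ref{eq:line}.

\section{Exact gap protection}\label{sec:protect}

Let $\psi$ be a state in the Dicke manifold, and let $\vec{r}$ be a displacement that is not a multiple of $\vec{e}_b$. The sites $j$ and $j+\vec{r}$ then lie on two different lines along axis $b$. The state $\sigma_j^\mu\sigma_{j+\vec{r}}^\nu\psi$ is symmetric on every other line, and on each of these two lines it has the form treated in Eq.~\ref{eq:flat}. Applying that equation to both lines and summing over $j$ gives
\begin{equation}
K_bW_\vec{r}\psi=2\left(W_\vec{r}-\overline{W}_\vec{r}\right)\psi,\qquad
\overline{W}_\vec{r}\equiv\frac{1}{L}\sum_{s\in\mathbb{Z}_L}W_{\vec{r}+s\vec{e}_b}.
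\end{equation}
Averaging this identity over the displacements $\vec{r}+s\vec{e}_b$ shows that $K_b\overline{W}_\vec{r}\psi=0$. Thus $W_\vec{r}\psi$ is the sum of $\overline{W}_\vec{r}\psi$, with eigenvalue 0, and $(W_\vec{r}-\overline{W}_\vec{r})\psi$, with eigenvalue 2.

Because $K_b\psi=0$, the echo in Eq.~\ref{eq:filter} acts as
\begin{equation}
\mathcal{F}_b(O)\psi=\frac{\cos(\theta K_b)-\cos2\theta}{1-\cos2\theta}\,O\psi.
\end{equation}
The function of $K_b$ on the right equals one at eigenvalue 0 and vanishes at eigenvalue 2, so $\mathcal{F}_b(W_\vec{r})\doteq\overline{W}_\vec{r}$. Moreover, the right-hand side depends on $O$ only through $O\psi$, so $O\doteq O'$ implies $\mathcal{F}_b(O)\doteq\mathcal{F}_b(O')$.

We now start from Eq.~\ref{eq:line} and apply the echoes with $b=a+1,\dots,d$ in turn. Every displacement that occurs has $r_a\neq0$, so none is a multiple of $\vec{e}_b$. The result is
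\begin{equation}
L^{1-a}\,\mathcal{F}_d\cdots\mathcal{F}_{a+1}(V_a)\doteq\frac{1}{N}\sum_{\vec{r}:\;r_1=\dots=r_{a-1}=0,\;r_a\neq0}W_\vec{r}.
\end{equation}
As $a$ runs from 1 to $d$, these sets partition the nonzero displacements. The on-site term $\sum_{\mu\nu}A_{\mu\nu}\sigma_j^\mu\sigma_j^\nu=\operatorname{tr}A$ vanishes, so $\sum_{\vec{r}\neq\vec{0}}W_\vec{r}=4\sum_{\mu\nu}A_{\mu\nu}S_\mu S_\nu$. This proves Eq.~\ref{eq:Heff}. Since $H_A$ maps the Dicke manifold into itself, all powers of $\Heff$ and $H_A$ agree there, and
\begin{equation}\label{eq:exact}
e^{-i\tau\Heff}\psi=e^{-i\tau H_A}\psi.
\end{equation}

\section{Floquet engineering}\label{sec:floquet}

It remains to approximate $e^{-i\tau\Heff}$ in operator norm by a sequence of layers. The argument follows the commutator approach to Trotter errors~\cite{childs}. We give it in full because we need explicit dependence on the order of the formula, for interactions that have no finite range.

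\subsection{Interaction strength per spin}

Expand a translation-invariant operator in Pauli strings, $O=\sum_Pc_PP$, and let $\abs{P}$ be the number of spins on which $P$ acts. As in Ref.~\cite{abanin}, we measure the strength of $O$ by
\begin{equation}
\norm{O}_\kappa=\sum_{P\ni0}\abs{c_P}e^{\kappa\abs{P}},\qquad\kappa\geq0,
\end{equation}
where the sum runs over strings that act on the origin. This quantity increases with $\kappa$ and ignores multiples of the identity. For traceless $O$, the operator norm obeys $\norm{O}\leq N\norm{O}_0$.

The commutator of two strings vanishes unless they overlap. If nonzero, it is a string supported in their union, with a coefficient of modulus 2. That string can act on the origin only if one of the two original strings does. Summing over both possibilities, and using $\abs{P}e^{\kappa'\abs{P}}\leq e^{\kappa\abs{P}}/[e(\kappa-\kappa')]$ for $\kappa'<\kappa$, gives
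\begin{equation}
\norm{[G,O]}_{\kappa'}\leq\frac{4}{e(\kappa-\kappa')}\norm{G}_\kappa\norm{O}_\kappa.
\end{equation}
We apply this bound $n$ times, lowering $\kappa$ by $1/n$ at each step. Since $(n/e)^n\leq n!$, for $\kappa\geq1$ we have
\begin{equation}\label{eq:nested}
\norm{\ad_{G_n}\cdots\ad_{G_1}O}_{\kappa-1}\leq4^nn!\,\norm{O}_\kappa\prod_{l=1}^n\norm{G_l}_\kappa,
\end{equation}
where $\ad_GO=[G,O]$. Summing the exponential series then shows that
\begin{equation}\label{eq:conj}
\norm{e^{i\theta G}Oe^{-i\theta G}}_{\kappa-1}\leq2\norm{O}_\kappa\qquad\text{if}\quad\abs{\theta}\,\norm{G}_\kappa\leq\tfrac18.
\end{equation}

A rotated Pauli operator has coefficients whose moduli sum to at most $\sqrt3$, and at most four terms of $B_r$ touch the origin. Therefore $\norm{\hat RB_r\hat R^\dagger}_\kappa\leq36e^{4\kappa}$, independent of $r$ and $L$. By Eq.~\ref{eq:form}, $\norm{K_b}_d\leq54e^{4d}$. We fix the echo angle to be $\theta=e^{-4d}/432$, so that Eq.~\ref{eq:conj} applies to $G=\pm K_b$ for all $1\leq\kappa\leq d$.

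\subsection{Trotter error}

Let $G=\sum_\gamma G_\gamma$ be a sum of Hermitian, traceless, translation-invariant terms with $\sum_\gamma\norm{G_\gamma}_1\leq\lambda$. A \textit{pass} is the product of the exponentials $e^{-isG_\gamma}$, with a common real $s$, taken in a fixed order or its reverse. Suzuki's formula of order $2k$~\cite{suzuki} is a product $\mathcal{S}(\delta)$ of $\Upsilon=2\cdot5^{k-1}$ passes, each with $s$ a fixed multiple of $\delta$ and $\abs{s}\leq\abs{\delta}$, such that $\mathcal{S}(\delta)=e^{-i\delta G}+O(\delta^{2k+1})$.

Write $\mathcal{S}(\delta)=e^{-i\delta E_M}\cdots e^{-i\delta E_1}$, where $\sum_m\norm{E_m}_1\leq\Upsilon\lambda$. Differentiating gives $i\mathcal{S}'(\delta)=Q(\delta)\mathcal{S}(\delta)$, with
\begin{equation}
Q(\delta)=\sum_me^{-i\delta\,\ad_{E_M}}\cdots e^{-i\delta\,\ad_{E_{m+1}}}E_m.
\end{equation}
This function is entire, and the order condition implies $Q(\delta)=G+O(\delta^{2k})$. By Eq.~\ref{eq:nested} with $\kappa=1$ and the multinomial theorem, its coefficient of $\delta^n$ has operator norm at most
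\begin{equation}
N4^nn!\sum_m\norm{E_m}_1\sum_{n_{m+1}+\dots+n_M=n}\;\prod_{l>m}\frac{\norm{E_l}_1^{n_l}}{n_l!}\leq N\Upsilon\lambda\,(4\Upsilon\lambda)^n.
\end{equation}
Suppose that $4\Upsilon\lambda\abs{\delta}\leq e^{-k}/5$. Summing over $n\geq2k$, and using $2\Upsilon\leq25^k$, we obtain
\begin{equation}
\norm{Q(\delta)-G}\leq2N\Upsilon\lambda\,25^{-k}e^{-2k^2}\leq N\lambda e^{-2k^2}.
\end{equation}
By Duhamel's formula, one step has error at most $\abs{\delta}N\lambda e^{-2k^2}$. Dividing a time $\tau\neq0$ into $\lceil20\Upsilon\lambda\abs{\tau}e^k\rceil$ equal steps meets the condition on $\delta$, and gives a total error of at most $N\lambda\abs{\tau}e^{-2k^2}$.

For a target error $0<\eta<1$, we set $\mathcal{L}=\ln[N(2+\lambda\abs{\tau})/\eta]$ and $k=\lceil\sqrt{\mathcal{L}}\,\rceil$. Then $e^{-i\tau G}$ is approximated to within $\eta$ by a number of passes
\begin{equation}\label{eq:passes}
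\mathcal{P}\leq\Upsilon+20\Upsilon^2\lambda\abs{\tau}e^k\leq(1+\lambda\abs{\tau})\,e^{C\sqrt{\mathcal{L}}},
\end{equation}
where $C$ is an absolute constant. This bound does not depend on the number of terms $G_\gamma$.

\subsection{Total depth}

We first apply Eq.~\ref{eq:passes} to the spreader, taking the summands of Eq.~\ref{eq:form} as the terms $G_\gamma$. Here $\lambda\leq54e^4$. We group the terms by $R$ and order each group as in Eq.~\ref{eq:sweep}, so that a pass consists of $\abs{\mathcal{G}}$ sweeps. Hence $e^{\pm i\theta K_b}$ is realized to within $\eta$ in depth
\begin{equation}\label{eq:Kdepth}
L\exp\left[C_d\sqrt{\ln(N/\eta)}\right].
\end{equation}

Next, expanding the echoes in Eq.~\ref{eq:Heff} gives
\begin{equation}
\Heff=\sum_\beta c_\beta\,U_\beta V_{a(\beta)}U_\beta^\dagger.
\end{equation}
The sum has fewer than $3^d$ terms, the coefficients are real with $\abs{c_\beta}\leq C_d$, and each $U_\beta$ is a product of at most $d-1$ factors $e^{\pm i\theta K_b}$. We insert Eq.~\ref{eq:form} for the squeezer and take as terms the operators $c_\beta w_{R,r}U_\beta\hat RB_r\hat R^\dagger U_\beta^\dagger$. Applying Eq.~\ref{eq:conj} at most $d-1$ times, starting from $\kappa=d$, gives
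\begin{equation}
\norm{U_\beta\hat RB_r\hat R^\dagger U_\beta^\dagger}_1\leq2^{d-1}\cdot36e^{4d}.
\end{equation}
Thus $\lambda\leq C_d$, independent of $L$. By Eq.~\ref{eq:passes}, we approximate $e^{-i\tau\Heff}$ to within $\epsilon/2$ using $\mathcal{P}\leq(1+\abs{\tau})e^{C_d\sqrt{\mathcal{L}_0}}$ passes, where $\mathcal{L}_0=\ln[N(2+\abs{\tau})/\epsilon]$.

We group the terms first by $\beta$ and then by $R$. Within each $\beta$ group, adjacent factors $U_\beta^\dagger U_\beta$ cancel. A pass therefore consists of at most $3^d\abs{\mathcal{G}}$ sweeps and $2d\,3^d$ factors $e^{\pm i\theta K_b}$. We replace each such factor by the sequence of Eq.~\ref{eq:Kdepth} with $\eta=\epsilon/(4d\,3^d\mathcal{P})$, which adds at most $\epsilon/2$ to the total error. Since $\ln(N/\eta)\leq C_d\mathcal{L}_0$, the total depth is at most $L(1+\abs{\tau})e^{C_d\sqrt{\mathcal{L}_0}}$. Together with Eq.~\ref{eq:exact}, this proves Eqs.~\ref{eq:emulate} and \ref{eq:depth}.

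\section{Scaling of sensitivity and time}\label{sec:sensitivity}

\subsection{Squeezing under all-to-all countertwisting}

Let $\psi(\tau)=e^{-i\tau\Hct}\psi(0)$, with $\psi(0)$ polarized along $+\uvec{z}$ and $N\geq5$. We work in the Dicke manifold, in the eigenbasis $|n\rangle$ of the excitation number $\hat n=N/2-S_z$. To bound the noise, we follow the vector $\phi=S_y\psi$. The commutator $i[\Hct,S_y]=-(2S_zS_y+iS_x)/N$ gives
\begin{equation}\label{eq:phi}
\dot\phi=-i\Hct\phi-\phi+\frac{2\hat n}{N}\phi-\frac{i}{N}S_x\psi.
\end{equation}
The second term on the right is the exponential squeezing. The last two terms describe the curvature of the Bloch sphere, and we control them with an exponential weight, in the manner of Combes and Thomas~\cite{combes}.

The generator is
\begin{equation}
-i\Hct=\frac{S_-^2-S_+^2}{2N}=\sum_nh_n\left(|n+2\rangle\langle n|-|n\rangle\langle n+2|\right),\qquad0\leq h_n\leq\tfrac12\sqrt{(n+1)(n+2)}.
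\end{equation}
For $\mu\geq0$ and any vector $f$, it follows that
\begin{align}
\operatorname{Re}\langle f|e^{\mu\hat n}(-i\Hct)e^{-\mu\hat n}|f\rangle
&=2\sinh(2\mu)\sum_nh_n\operatorname{Re}(f_{n+2}^*f_n)\nonumber\\
&\leq\tfrac12\sinh(2\mu)\sum_n\left[(n+1)\abs{f_n}^2+(n+2)\abs{f_{n+2}}^2\right]\nonumber\\
&\leq\sinh(2\mu)\,\langle f|\hat n+\tfrac12|f\rangle.\label{eq:weight}
\end{align}
Also, since $\norm{S_\pm}\leq(N+1)/2$, we have $\norm{e^{\mu\hat n}S_xe^{-\mu\hat n}}\leq e^\mu(N+1)/2\leq3Ne^\mu/5$.

Let $\mu(\tau)$ solve
\begin{equation}
\dot\mu=-\sinh(2\mu)-2/N,\qquad\mu(0)=1/2,
\end{equation}
up to the time $\tau_*$ at which $\mu=1/N$. Define $x=\norm{e^{\mu\hat n}\psi}$ and $y=\norm{e^{\mu\hat n}\phi}$. When we differentiate these norms, the term $\dot\mu\hat n$ absorbs the terms proportional to $\hat n$ in Eqs.~\ref{eq:phi} and \ref{eq:weight}, leaving
\begin{equation}
\dot x\leq\tfrac12\sinh(2\mu)\,x,\qquad
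\dot y\leq\left[\tfrac12\sinh(2\mu)-1\right]y+\tfrac35e^{1/2}x.
\end{equation}
The initial values are $x(0)=1$ and $y(0)=e^{1/2}\sqrt N/2$. Moreover, $\frac12\int_0^{\tau_*}\sinh(2\mu)\,d\tau\leq\mu(0)/2=1/4$. Gr\"onwall's inequality thus gives, for $\tau\leq\tau_*$,
\begin{equation}\label{eq:gronwall}
x\leq e^{1/4},\qquad\norm{S_y\psi}\leq y\leq e^{3/4}\left(\tfrac12\sqrt Ne^{-\tau}+\tfrac35\right).
\end{equation}

The stopping time is $\tau_*=\int_{1/N}^{1/2}d\mu/(\sinh2\mu+2/N)$. On this range, $2\mu\leq\sinh2\mu\leq2\mu(1+4\mu^2/5)$. The integrand therefore lies between $(2\mu+2/N)^{-1}-2\mu/5$ and $(2\mu)^{-1}$, so that
\begin{equation}
\tfrac12\ln(N/4)-\tfrac{1}{20}\leq\tau_*\leq\tfrac12\ln N.
\end{equation}
Inserting the lower bound in Eq.~\ref{eq:gronwall} bounds the noise at $\tau_*$. For the signal, Jensen's inequality gives $e^{2\avg{\hat n}/N}\leq x^2\leq e^{1/2}$, and hence $\avg{\hat n}\leq N/4$. Altogether,
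\begin{equation}\label{eq:ideal}
\norm{S_y\psi(\tau_*)}\leq e^{3/4}\left(e^{1/20}+\tfrac35\right)<3.496,\qquad\avg{S_z}\geq N/4.
\end{equation}

\subsection{Squeezing under the local sequence}

We apply Eqs.~\ref{eq:emulate} and \ref{eq:depth} with $H_A=\Hct$, $\tau=\tau_*$, and $\epsilon=10^{-3}/N$. The depth is at most $Le^{C_d\sqrt{\ln L}}$. Each spin component has norm $N/2$, and the ideal state has $\avg{S_y}=0$ because $\Hct$ conserves the parity of $\hat n$. By Eq.~\ref{eq:ideal}, the prepared state therefore satisfies
\begin{equation}
\Delta S_y\leq3.4965,\qquad\abs{\avg{S_y}}\leq10^{-3},\qquad\avg{S_z}\geq N/4-10^{-3}.
\end{equation}
The direction $\uvec{y}+\zeta\uvec{z}$ with $\zeta=-\avg{S_y}/\avg{S_z}$ is perpendicular to the mean spin, and $\abs{\zeta}N/2<0.0021$. Hence $\Delta S^\mathrm{min}\leq\Delta S_y+\abs{\zeta}N/2<3.5$, and
\begin{equation}
\xi^2\leq\frac{(3.5)^2N}{(N/4-10^{-3})^2}<\frac{200}{N}.
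\end{equation}
This proves Eq.~\ref{eq:main}.

\subsection{Light-cone limit}

Consider a product state followed by $D$ nearest-neighbor layers, now allowing the angles and rotations to vary from site to site. The Ising gates within a layer commute, so in the Heisenberg picture a single-spin operator spreads by at most one site per layer. Spins separated by more than $2D$ sites are therefore uncorrelated. Each remaining covariance is at most $1/4$, so every component $S'$ of the collective spin obeys $(\Delta S')^2\leq N(4D+1)^d/4$.

Choose $S'$ perpendicular to both the mean spin and the squeezed quadrature. The uncertainty relation $\Delta S^\mathrm{min}\Delta S'\geq\abs{\avg{\vec{S}}}/2$ then gives
\begin{equation}
\frac{1}{\xi^2}\leq\frac{4(\Delta S')^2}{N}\leq(4D+1)^d.
\end{equation}
Reaching $\xi^2\leq C/N$ for any constant $C$ thus requires $D\geq(C^{-1/d}L-1)/4$. The depth of our sequence exceeds this limit by a factor of only $L^{o(1)}$.

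\end{document}
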